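\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Weights admitting a sum formula]{Weights admitting a sum formula for multiple harmonic sums modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted sum formula of Hirose, Murahara and Saito for multiple harmonic sums modulo primes, and prove all three of their conjectures on weighted sums of finite multiple zeta(-star) values. These results follow from reflection formulas for a generating function. We also prove a converse: among positive weights that are monotone or take at most two values, our list of weights satisfying the formula is complete.
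\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime. The multiple harmonic sum attached to positive integers $k_1,\dots,k_d$ is
\[
H_p(k_1,\dots,k_d):=\sum_{0<n_1<\cdots<n_d<p}n_1^{-k_1}\cdots n_d^{-k_d}\in\F_p,
\]
and $H_p^\star(k_1,\dots,k_d)$ is the same sum taken over $0<n_1\le\cdots\le n_d<p$. Given a tuple $w=(a_1,\dots,a_d)$ of positive integers, we ask whether
\begin{equation}\label{eq:main}
\sum_{\substack{k_1,\dots,k_d\ge1\\ k_1+\cdots+k_d=k}}a_1^{k_1}\cdots a_d^{k_d}H_p(k_1,\dots,k_d)=
\begin{cases}0&p-1\nmid k,\\-1&p-1\mid k\end{cases}
\end{equation}
for all $k\ge1$. Hirose, Murahara and Saito \cite{HMS} proved this when $d$ is odd, one $a_i$ is $2$, and the others are $1$. Our main results are the following extension and its converse. We write $\{a\}^n$ for $n$ copies of $a$.

\begin{thm}[Weighted sum formulas]\label{thm:main}
Let $w=(a_1,\dots,a_d)$ be one of the following tuples or the reverse of one of them:
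\begin{enumerate}
\item[(i)] $(\{1\}^d)$ with $d\ge1$;
\item[(ii)] $(\{1\}^m,2,\{1\}^n)$ with $m,n\ge0$ and $m+n$ even;
\item[(iii)] $(1,1,2,3,\dots,r)$ with $r=d-1\ge1$;
\item[(iv)] $(1,1,2,3,\dots,r,r)$ with $r=d-2\ge1$ odd.
\end{enumerate}
Then \eqref{eq:main} holds for every $k\ge1$ and every odd prime $p>d$.
\end{thm}

\begin{thm}[Converse]\label{thm:converse}
Let $w$ be a nonempty tuple of positive integers that is weakly monotone or has at most two distinct entries. Suppose that there are infinitely many primes $p$ for which \eqref{eq:main} holds for all $k\ge1$. Then $w$ is proportional to a tuple in Theorem \ref{thm:main}.
\end{thm}

The finite multiple zeta(-star) values of Kaneko and Zagier \cite{KZ} are the elements $\zeta_\A(\mathbf k):=(H_p(\mathbf k))_p$ and $\zeta^\star_\A(\mathbf k):=(H^\star_p(\mathbf k))_p$ of the $\Q$-algebra $\A:=\prod_p\F_p/\bigoplus_p\F_p$. For $a_1,\dots,a_d\in\Q$, let
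\[
W_k(a_1,\dots,a_d):=\sum_{\substack{k_1,\dots,k_d\ge1\\ k_1+\cdots+k_d=k}}a_1^{k_1}\cdots a_d^{k_d}\zeta_\A(k_1,\dots,k_d),
\]
and define $W_k^\star$ likewise from $\zeta_\A^\star$. Our proof of Theorem \ref{thm:main} gives formulas for these sums with free parameters.

\begin{thm}[Formulas for finite multiple zeta(-star) values]\label{thm:finite}
Let $k\ge1$, and let $W$ stand for either $W_k$ or $W_k^\star$. Let $a,b,c\in\Q$ and $r,m,n\in\Z_{\ge0}$.
\begin{enumerate}
\item $W(w)=0$ for every tuple $w$ in Theorem \ref{thm:main}.
\item $W(a,a+b,\dots,a+rb)=W(b,a+b,\dots,a+rb)$.
\item Put $s=a+c+rb$. Interchanging $a$ and $c$ multiplies
\[
\bigl(W(a,a+b,\dots,a+rb,s)-W(b,a+b,\dots,a+rb,s)\bigr)\prod_{j=1}^r(c+jb)
\]
by $(-1)^r$.
\item If $m+n\ge1$, then
\[
c^{m+n-1}W(\{a\}^m,a+c,\{a\}^n)=(-a)^{m+n-1}W(\{c\}^m,a+c,\{c\}^n).
\]
\end{enumerate}
\end{thm}

Cases (i) and (ii) of Theorem \ref{thm:main} are in \cite{HMS}. Theorem \ref{thm:finite}(1) for (iii) and (iv), and Theorem \ref{thm:finite}(2), are the three conjectures made there \cite[Conjectures 9--11]{HMS}; we know of no earlier proof of them. Part (4) extends the formula for (ii) to two arbitrary weights and to both parities of the depth.

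Murahara \cite{Mur} reproved Theorem \ref{thm:finite}(1) for (ii) by a method that also covers symmetric multiple zeta values, which we do not treat, and Murahara and Ono \cite{MO} gave an interpolated version. For other weighted sum formulas, see \cite{FK,Kam,KMO}. Further formulas were announced by Honda \cite{Hon}; we have not been able to compare their statements with ours.

Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:finite}, which apply the difference-equation method of \cite{HMS} in several variables. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}, and Section \ref{sec:conj} states what remains open.

\section{Proof of the weighted sum formulas}\label{sec:proof}

In this section $p$ is an odd prime and $\wp(x):=x^p-x$. We often use $\wp(x+y)=\wp(x)+\wp(y)$ and $\wp(x-1)=\wp(x)$.

\subsection{Restatement by a generating function}

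Define
\begin{align*}
f(x_1,\dots,x_d)&:=\sum_{0<n_1<\cdots<n_d<p}\frac1{(n_1-x_1)\cdots(n_d-x_d)},\\
e(x_1,\dots,x_d)&:=f(x_1,\dots,x_d)-\frac1{x_1\cdots x_d},
\end{align*}
with $f=1$ and $e=0$ when $d=0$. The coefficient of $\prod_ix_i^{k_i-1}$ in the Taylor series of $f$ is $H_p(k_1,\dots,k_d)$. Hence \eqref{eq:main} holds for all $k$ if and only if
\[
F(w):=a_1\cdots a_d\,x^df(a_1x,\dots,a_dx)\quad\text{equals}\quad U:=\frac{x^p}{\wp(x)}=1+\frac{x}{\wp(x)}.
\]
The substitution $n_i\mapsto p-n_i$ gives
\begin{equation}\label{eq:rev}
f(x_d,\dots,x_1)=(-1)^df(-x_1,\dots,-x_d).
\end{equation}
Since $U$ is a function of $x^{p-1}$, the condition $F(w)=U$ is therefore preserved by reversing $w$ and by scaling $w$ by an element of $\F_p^\times$. We also recall from \cite[Lemma 3]{HMS} that
\begin{equation}\label{eq:const}
\wp(x)f(\{x\}^d)=x^{p-d}\qquad(0<d<p).
\end{equation}

Let $x,y,z$ be indeterminates. For $r,m,n\ge0$, put
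\begin{align*}
D_r(x)&:=\wp(x)e(x,x+z,\dots,x+rz)-\wp(z)e(z,x+z,\dots,x+rz),\\
T_r(x,y)&:=\wp(x)e(x,x+z,\dots,x+rz,x+y+rz)\\
&\qquad-\wp(z)e(z,x+z,\dots,x+rz,x+y+rz),\\
S_{m,n}(x,y)&:=\wp(x)f(\{x\}^m,x+y,\{x\}^n)-\frac{x^{p-m-n}}{x+y}.
\end{align*}
For $r<p$, replacing $e$ by $f$ in $D_r(x)$ adds the polynomial
\begin{equation}\label{eq:delta}
\delta_r(x):=\frac{x^{p-1}-z^{p-1}}{(x+z)\cdots(x+rz)}=\prod_{j=r+1}^{p-1}(x+jz),
\end{equation}
and doing so in $T_r(x,y)$ adds $\delta_r(x)/(x+y+rz)$.

\begin{prop}[Reflection formulas]\label{prop:refl}
We have
\begin{align}
D_r(x)&=0&&(r+1<p),\label{eq:D}\\
T_r(x,y)&=(-1)^rT_r(y,x)&&(r+2<p),\label{eq:T}\\
S_{m,n}(x,y)&=(-1)^{m+n+1}S_{m,n}(y,x)&&(m+n+1<p).\label{eq:S}
\end{align}
\end{prop}

\subsection{Difference equations}

The first lemma is a common generalization of \cite[Lemmas 4 and 6]{HMS}. A superscript $(l)$ indicates that the $l$-th entry of a tuple is deleted.

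\begin{lem}\label{lem:shift}
Let $h\in\{f,e\}$ and $1\le i\le j\le d$. Let $\mathbf y$ be obtained from $\mathbf x=(x_1,\dots,x_d)$ by subtracting $1$ from each of $x_i,\dots,x_j$. Then
\[
h(\mathbf y)-h(\mathbf x)=\frac{h(\mathbf y^{(i)})-h(\mathbf y^{(i-1)})}{x_i-1-x_{i-1}}+\frac{h(\mathbf x^{(j+1)})-h(\mathbf x^{(j)})}{x_j-x_{j+1}},
\]
where $x_0=x_{d+1}=0$ and $h(\mathbf y^{(0)})=h(\mathbf x^{(d+1)})=0$.
\end{lem}

\begin{proof}
Let $h=f$, and sum $\prod_{l=1}^d(n_l-x_l)^{-1}$ over
\[
0=n_0<\cdots<n_j\le n_{j+1}<\cdots<n_{d+1}=p.
\]
The terms with $n_j<n_{j+1}$ give $f(\mathbf x)$. By partial fractions, those with $n_j=n_{j+1}$ give the second fraction. Alternatively, decrease $n_i,\dots,n_j$ by $1$. The terms that then have $n_{i-1}<n_i$ give $f(\mathbf y)$, and those with $n_{i-1}=n_i$ give the negative of the first fraction. This proves the formula for $f$. It also holds for $h=1/(x_1\cdots x_d)$, since the two fractions are then $h(\mathbf y)$ and $-h(\mathbf x)$. Hence it holds for $e$.
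\end{proof}

\begin{lem}\label{lem:DT}
For $r\ge1$, we have
\begin{align*}
D_r(x-1)-D_r(x)&=\frac{D_{r-1}(x+z-1)}{x-1}-\frac{D_{r-1}(x)}{x+rz},\\
T_r(x-1,y)-T_r(x,y)&=\frac{T_{r-1}(x+z-1,y)}{x-1}-\frac{D_r(x)}{x+y+rz},\\
T_r(x,y-1)-T_r(x,y)&=\frac{D_r(x)-T_{r-1}(x,y+z-1)}{y-1}-\frac{D_r(x)}{x+y+rz}.
\end{align*}
\end{lem}

\begin{proof}
For the first two equations, apply Lemma \ref{lem:shift} with $(i,j)=(1,d)$ to the tuple beginning with $x$, and with $(i,j)=(2,d)$ to the tuple beginning with $z$. The first fractions combine into
\[
\frac{(\wp(x)+\wp(z))\,e(x+z-1,x+2z-1,\dots)-\wp(z)\,e(z,x+2z-1,\dots)}{x-1}.
\]
This is the first term claimed, because $\wp(x)+\wp(z)=\wp(x+z-1)$. The second fractions delete the last entry and give the other term. For the third equation, apply Lemma \ref{lem:shift} with $i=j=d$ to both tuples.
\end{proof}

\begin{lem}\label{lem:S}
Put $S_{-1,n}=S_{m,-1}=0$. For $m,n\ge0$ with $0<m+n<p$, we have
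\begin{align*}
S_{m,n}(x-1,y)-S_{m,n}(x,y)&=\frac{S_{m-1,n}(x-1,y)}{x-1}-\frac{S_{m,n-1}(x,y)}{x},\\
S_{m,n}(x,y-1)-S_{m,n}(x,y)&=-\frac{S_{m-1,n}(x,y-1)}{y-1}+\frac{S_{m,n-1}(x,y)}{y}.
\end{align*}
\end{lem}

\begin{proof}
Put $\varepsilon(x,y)=x^{p-m-n}/(x+y)$. Apply Lemma \ref{lem:shift} to $f(\{x\}^m,x+y,\{x\}^n)$, multiply by $\wp(x)$, and use \eqref{eq:const}. For $(i,j)=(1,m+n+1)$, the two fractions become
\[
\varepsilon(x-1,y)+\frac{S_{m-1,n}(x-1,y)}{x-1}\quad\text{and}\quad-\varepsilon(x,y)-\frac{S_{m,n-1}(x,y)}{x}.
\]
For $i=j=m+1$, they become
\[
\varepsilon(x,y-1)-\frac{S_{m-1,n}(x,y-1)}{y-1}\quad\text{and}\quad-\varepsilon(x,y)+\frac{S_{m,n-1}(x,y)}{y}.\qedhere
\]
\end{proof}

\subsection{Proof of the reflection formulas}

The degree of a rational function is the degree of its numerator minus that of its denominator.

\begin{lem}\label{lem:rigid}
Let $q(x)$ be a rational function of degree less than $p$ over a field of characteristic $p$. If $q(x-1)=q(x)$ and no coset of $\F_p$ consists entirely of poles of $q$, then $q$ is constant.
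\end{lem}

\begin{proof}
The set of poles is a union of cosets of $\F_p$, so it is empty. Thus $q(x)-q(0)$ is a polynomial of degree less than $p$ vanishing on $\F_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:refl}]
Each identity is proved by induction.

For \eqref{eq:D}, we have $D_0=0$ because $e(x)=1/\wp(x)$. If $D_{r-1}=0$, then $D_r(x-1)=D_r(x)$ by Lemma \ref{lem:DT}. By \eqref{eq:delta}, the function $D_r$ has degree less than $p$ in $x$, and its poles lie in the sets $-jz+\F_p^\times$ with $0\le j\le r$. Lemma \ref{lem:rigid} gives $D_r(x)=D_r(z)$. This vanishes, since $\delta_r(z)=0$ for $r+1<p$.

For $r=0$, the identity \eqref{eq:T} is $D_1(x)=0$ with $z=y$. Let $r\ge1$ and put $\Delta(x,y)=T_r(x,y)-(-1)^rT_r(y,x)$. By Lemma \ref{lem:DT}, \eqref{eq:D} and the induction hypothesis,
\[
\Delta(x-1,y)-\Delta(x,y)=\frac{T_{r-1}(x+z-1,y)+(-1)^rT_{r-1}(y,x+z-1)}{x-1}=0.
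\]
As $\Delta(y,x)=\pm\Delta(x,y)$, the function $\Delta$ has period $1$ in $y$ too. So $q(x):=\Delta(x,s-x)$ has period $1$, where $s$ is a new indeterminate. Its degree is less than $p$, and its poles lie in the sets $-jz+\F_p^\times$ and $s+jz+\F_p^\times$ with $0\le j\le r$. By Lemma \ref{lem:rigid}, $q$ is constant. Finally $q(z)=0$, because $T_r(z,y)=0$ and $T_r(y,z)=D_{r+1}(y)=0$.

For $m=n=0$, the identity \eqref{eq:S} follows from
\[
S_{0,0}(x,y)=\frac{\wp(x)}{\wp(x+y)}-\frac{x}{x+y}.
\]
Let $m+n\ge1$, and now put $\Delta(x,y)=S_{m,n}(x,y)+(-1)^{m+n}S_{m,n}(y,x)$. Lemma \ref{lem:S} and the induction hypothesis show that $\Delta$ has period $1$ in each variable. The poles of $f(\{x\}^m,s,\{x\}^n)$ in $x$ are simple and lie in $\F_p$. Hence $\Delta(x,s-x)$ is a polynomial in $x$ of degree at most $p-m-n$, and it is constant by Lemma \ref{lem:rigid}. Its value at $x=0$ is zero, since $S_{m,n}(0,s)=0$ by definition and $S_{m,n}(s,0)=0$ by \eqref{eq:const}.
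\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}

Put $x=y$ in \eqref{eq:S} with $m+n$ even, $x=0$ in \eqref{eq:D}, and $x=y=0$ in \eqref{eq:T} with $r$ odd. In view of \eqref{eq:delta}, we obtain
\begin{align*}
\wp(x)f(\{x\}^m,2x,\{x\}^n)&=x^{p-m-n-1}/2,\\
\wp(z)f(z,z,2z,\dots,rz)&=z^{p-r-1}/r!,\\
\wp(z)f(z,z,2z,\dots,rz,rz)&=z^{p-r-2}/(r\cdot r!).
\end{align*}
These identities and \eqref{eq:const} say that $F(w)=U$ in cases (i)--(iv). Theorem \ref{thm:main} follows.

For Theorem \ref{thm:finite}, let
\[
f_\A(x_1,\dots,x_d):=\sum_{k_1,\dots,k_d\ge1}\zeta_\A(k_1,\dots,k_d)x_1^{k_1-1}\cdots x_d^{k_d-1},
\]
and define $f_\A^\star$ likewise. Put
\[
\mathcal D_r(x,z):=xf_\A(x,x+z,\dots,x+rz)-zf_\A(z,x+z,\dots,x+rz).
\]
Define $\mathcal T_r(x,y,z)$ by appending $x+y+rz$ to both tuples, and put $\mathcal S_{m,n}(x,y):=xf_\A(\{x\}^m,x+y,\{x\}^n)$. When an identity of depth $d$ in Proposition \ref{prop:refl} is written in terms of $f$, the terms not involving $f$ are homogeneous of degree $p-d$. Comparing the terms of a fixed degree for all large $p$ therefore gives
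\begin{equation}\label{eq:A}
\begin{gathered}
\mathcal D_r=0,\qquad \mathcal T_r(x,y,z)=(-1)^r\mathcal T_r(y,x,z),\\
\mathcal S_{m,n}(x,y)=(-1)^{m+n+1}\mathcal S_{m,n}(y,x).
\end{gathered}
\end{equation}
Similarly, \eqref{eq:const} gives $f_\A(\{x\}^d)=0$ for $d\ge1$.

To pass to the star versions, we use the antipode identity
\[
\sum_{j=0}^d(-1)^j\zeta^\star_\A(k_1,\dots,k_j)\zeta_\A(k_d,\dots,k_{j+1})=0\qquad(d\ge1)
\]
(see \cite[Lemma 8]{HMS}). By \eqref{eq:rev}, it reads
\begin{equation}\label{eq:antipode}
\sum_{j=0}^df^\star_\A(x_1,\dots,x_j)f_\A(-x_{j+1},\dots,-x_d)=0.
\end{equation}
This gives first $f_\A^\star(\{x\}^d)=0$ and then $\mathcal S^\star_{m,n}(x,y)=\mathcal S_{m,n}(-x,-y)$, since in both cases the terms with $0<j<d$ vanish. Next multiply \eqref{eq:antipode} by $x_1$, evaluate at the two tuples in $\mathcal D_r$, and subtract. The term $j=0$ is $-\mathcal D_r(-x,-z)=0$, and the term $j\ge1$ is a multiple of $\mathcal D^\star_{j-1}$. So $\mathcal D_r^\star=0$ by induction on $r$. The same subtraction for the tuples in $\mathcal T_r$ now gives $\mathcal T^\star_r(x,y,z)=\mathcal T_r(-x,-y,-z)$. Thus \eqref{eq:A} holds with stars as well.

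Parts (2)--(4) of Theorem \ref{thm:finite} follow by evaluating the homogeneous components of \eqref{eq:A} at $(x,y,z)=(a,c,b)$. Part (1) follows from the specializations used for Theorem \ref{thm:main}, together with \eqref{eq:rev} and its star analogue.

\section{Proof of the converse}\label{sec:converse}

Let $w$ be as in Theorem \ref{thm:converse}. After scaling, we may assume that the set $A$ of its entries has greatest common divisor $1$. Choose a nonprincipal ultrafilter on the infinite set of odd primes with $F(w)=U$, and let $K$ be the corresponding ultraproduct of the fields $\F_p(x)$. Then $K$ is a field of characteristic $0$, and an identity in $K$ holds in $\F_p(x)$ for infinitely many $p$. Let $\sigma$ be the automorphism of $K$ induced by $x\mapsto x-1$, and let $C$ be its fixed field. We have $\wp:=\wp(x)\in C\setminus\Q$. The element $x$ is transcendental over $C$, because its $\sigma$-orbit is infinite.

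A \emph{word} is a tuple $u$ with entries in $A$. We write $|u|$ for its length and $\Pi(u)$ for the product of its entries. A nonempty word is \emph{good} if $F(u)=U$ in $K$. The reverse of a good word is good. We shall determine the good words that are monotone or have two distinct entries.

\subsection{Moving the range of summation}

For a word $u=(b_1,\dots,b_s)$ and a real number $t$, put
\[
f_t(u):=\sum_{\substack{l_1,\dots,l_s\in\Z\\0<l_1-b_1t<\cdots<l_s-b_st<p}}\ \prod_{i=1}^s\frac1{l_i-b_ix}\in K.
\]
Then $f_0(u)=f(b_1x,\dots,b_sx)$ and $\sigma f_t(u)=f_{t+1}(u)$. Call $\theta\in\Q$ a \emph{wall} if $(b-b')\theta\in\Z$ for some distinct $b,b'\in A\cup\{0\}$. Between consecutive walls, $f_t$ does not depend on $t$. Let $f_{\theta-}$ and $f_{\theta+}$ be its values just to the left and right of $\theta$. We mainly use $g:=f_{0-}$. The sum defining $g$ runs over $0\le l_i<p$ with the pairs $(l_i,b_i)$ strictly increasing in lexicographic order. In particular, $g(b)=1/(b\wp)$ for $b\in A$.

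Let $\mathcal W$ be the $\Q$-vector space with the words as a basis, and extend $f_t$ linearly. By an \emph{operator} we mean a formal series $1+\sum_{k\ge1}\eta^kB_k$, where each $B_k\colon\mathcal W\to\mathcal W$ is linear and lowers length by exactly $k$. Operators form a group.

For a wall $\theta$, define the operator $B_\theta^-$ (resp.\ $B^+_\theta$) on $u$ as follows. Sum over all ways of cutting $(0,b_1,\dots,b_s,0)$ into consecutive blocks that are strictly increasing (resp.\ decreasing) and satisfy $(b-b')\theta\in\Z$ for $b,b'$ in the same block. Delete the first and last blocks, with a factor $\eta/b$ for each nonzero entry $b$ in them. Replace each other block $\beta$ by the combination of letters
\[
\sum_{b\in\beta}\Bigl(\prod_{b'\in\beta\setminus\{b\}}\frac{\eta}{b'-b}\Bigr)(b).
\]
Put $R_\theta:=(B_\theta^-)^{-1}B_\theta^+$.

\begin{lem}\label{lem:wall}
Let $0=\theta_1<\cdots<\theta_h$ be the walls in $[0,1)$, and put $\eta_i=1/(\theta_i-x)$. For $v\in\mathcal W$, we have
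\[
\sigma g(v)=g\bigl(R_{\theta_1}(\eta_1)\cdots R_{\theta_h}(\eta_h)v\bigr).
\]
\end{lem}

\begin{proof}
Let $\theta$ be a wall and $\eta=1/(\theta-x)$. Put $b_0=b_{s+1}=0$, $l_0=0$ and $l_{s+1}=p$. The sum $f_{\theta-}(u)$ (resp.\ $f_{\theta+}(u)$) runs over
\[
l_0-b_0\theta\le\cdots\le l_{s+1}-b_{s+1}\theta,
\]
with equality allowed only where $b_i<b_{i+1}$ (resp.\ $b_i>b_{i+1}$). Group the indices into blocks according to the equalities. In the first and last blocks, $l_i-b_ix=b_i/\eta$. For $i,j$ in any one block, $(l_j-b_jx)-(l_i-b_ix)=(b_j-b_i)/\eta$. Partial fractions now give $f_{\theta\pm}=f_\theta\circ B^\pm_\theta(\eta)$, so $f_{\theta+}=f_{\theta-}\circ R_\theta(\eta)$. Since $\sigma g=f_{1-}$, the lemma follows.
\end{proof}

The next proof is a standard argument in difference algebra; compare the independence results for nested sums in \cite{AS}.

\begin{lem}\label{lem:indep}
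Let $V\subset K$ be the $C$-span of all $g(u)$. The multiplication map $C(x)\otimes_CV\to K$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal P\subset C(x)$ be the space of functions that vanish at infinity and have all their poles in $\Q\cap[0,1)$. Going through the words in order of length, select a $C$-basis $g_0=1,g_1,\dots$ of $V$ from the $g(u)$. By Lemma \ref{lem:wall}, $\sigma g_i-g_i\in\sum_{j<i}\mathcal Pg_j$.

Suppose that $g_i=\sum_{j<i}q_jg_j$ with $q_j\in C(x)$ and $i$ minimal. Take the largest $j$ with $q_j\notin C$. Applying $\sigma-1$ and comparing the coefficients of $g_j$, we find $\sigma q_j-q_j\in\mathcal P$. If $q_j$ has a pole, then $\sigma q_j-q_j$ has two poles differing by a nonzero integer. Otherwise $\sigma q_j-q_j$ is a nonzero polynomial. Both are impossible in $\mathcal P$.
\end{proof}

\subsection{Expansion of $F(w)$ in powers of $x$}

Let $Y_b$ $(b\in A)$ be noncommuting variables. Define power series $Z_b$ in them, with rational coefficients, by
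\begin{equation}\label{eq:factor}
L(\xi):=1+\sum_{b\in A}\frac{Y_b}{\xi-b}=\prod_{b\in A}\Bigl(1+\frac{Z_b}{\xi-b}\Bigr),
\end{equation}
where products are ordered by increasing $b$. Such factorizations are familiar in the theory of difference equations \cite{Bor}. Taking residues shows that \eqref{eq:factor} is equivalent to
\[
Z_b=\Bigl(\prod_{b'<b}\Bigl(1+\frac{Z_{b'}}{b-b'}\Bigr)\Bigr)^{-1}Y_b\Bigl(\prod_{b'>b}\Bigl(1+\frac{Z_{b'}}{b-b'}\Bigr)\Bigr)^{-1}.
\]
These equations determine $Z_b=Y_b+(\text{higher terms})$ degree by degree, and every monomial of $Z_b$ contains $Y_b$.

Write $Y_u$ and $Z_u$ for the products along a word $u$, and $[u]X$ for the coefficient of $Y_u$ in a series $X$. For a word $w$, put
\[
\langle w,X\rangle:=\sum_{u\text{ a suffix of }w}\Pi(u)\,[u]X,
\]
where the suffixes include $w$ and the empty word.

\begin{lem}\label{lem:expand}
We have $F(w)=\sum_ux^{|u|}\langle w,Z_u\rangle g(u)$. Consequently, $w$ is good if and only if
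\begin{align}
I(w):=\sum_{b\in A}\frac{\langle w,Z_b\rangle}{b}&=1,\label{eq:I}\\
\sum_{|u|=j}\langle w,Z_u\rangle g(u)&=0\qquad(j\ge2).\label{eq:J}
\end{align}
\end{lem}

\begin{proof}
Expanding $L(0)L(1/x)\cdots L((p-1)/x)$ by each side of \eqref{eq:factor} gives
\[
L(0)\sum_ux^{|u|}f_0(u)Y_u=\sum_ux^{|u|}g(u)Z_u.
\]
Multiply on the left by $L(0)^{-1}=\sum_uY_u/\Pi(u)$ and take $\Pi(w)$ times the coefficient of $Y_w$. This proves the formula. The criterion follows from $U=1+x/\wp$ and Lemma \ref{lem:indep}.
\end{proof}

\subsection{Monotone weights}\label{sub:mono}

If $b<b'$, then $Z_bZ_{b'}$ has no weakly decreasing monomial. So by \eqref{eq:factor}, $Z_u$ and $Y_u$ have the same coefficients on weakly decreasing words. For weakly decreasing $w$, we obtain
\begin{equation}\label{eq:decr}
F(w)=\sum_{u\text{ a suffix of }w}\Pi(u)x^{|u|}g(u).
\end{equation}
By Lemma \ref{lem:expand}, such a $w$ is good exactly when $g$ vanishes on all its suffixes of length at least $2$. Reversing, we conclude that \emph{every nonempty prefix of a good weakly increasing word is good}.

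Now let $w=(a_1,\dots,a_d)$ be weakly increasing. Invert \eqref{eq:factor}. Products involving two different $Z_b$ then have no weakly increasing monomial, so
\[
\langle w,Z_b\rangle=-\Res_{\xi=b}G_w,\qquad\text{where}\quad G_w(\xi):=\langle w,L(\xi)^{-1}\rangle=\sum_{i=0}^d\prod_{j>i}\frac{a_j}{a_j-\xi}.
\]
In particular $I(w)$ is unchanged by scaling $w$, and we compute it with rational entries normalized by $a_1=1$. The residues of $G_w$ at the entries $b$ sum to $-a_d$, and those of $G_w/\xi$ sum to $G_w(\infty)-G_w(0)=-d$. Hence
\begin{equation}\label{eq:Iformula}
I(w)=a_d+\sum_b\Bigl(1-\frac1b\Bigr)\Res_{\xi=b}G_w=d+\sum_b\Res_{\xi=b}\Bigl(\frac1\xi-\frac1b\Bigr)G_w.
\end{equation}

We show by induction on $d$ that a good $w$ appears in Theorem \ref{thm:main}. By the prefix property, we may assume that $w=(u,y)$, where $u$ is a weakly increasing tuple of that theorem. Apart from $w=(\{1\}^d)$, the possibilities are as follows.
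\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|l|l}
u&y&I(u,y)-1\\\hline
(\{1\}^n),\ n\ge1&y>1&\sum_{j=0}^{n-1}(1-y)^{-j}\\\hline
(\{1\}^n,2),\ n\ge2\text{ even}&y=2&-n\\
&y=z+1>2&\dfrac{z^{n+1}-2z^n-z^{n-1}+2}{z^{n-1}(z^2-1)}\\\hline
(1,1,2,\dots,r),\ r\ge3&y=r&-\dfrac{1+(-1)^r}{r-1}\\
&y>r&1-\dfrac r{y-1}\\\hline
(1,1,2,\dots,r,r),\ r\ge3\text{ odd}&y=r&\dfrac r{r-1}\sum_{j=1}^{r-1}\dfrac1j\\
&y>r&\dfrac{(y-r)(y-r-1)+r}{(y-1)(y-r)}
\end{array}
\]

To verify the table, use $G_{(u,y)}=1+yG_u/(y-\xi)$. The first three rows follow from the first expression in \eqref{eq:Iformula}. Here $G_{(\{1\}^n)}=\sum_{j=0}^n(1-\xi)^{-j}$, which for even $n$ has value $1$ and derivative $-n/2$ at $\xi=2$.

The last four rows follow from the second expression, to which only repeated entries contribute. The entry $1$ contributes $-\prod_{j\ge3}a_j/(a_j-1)$. In these four rows the entry $r$ contributes, respectively,
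\[
-\Gamma(r),\qquad0,\qquad-1-\Gamma(r)+r\Gamma'(r),\qquad-\frac{y\,\Gamma(r)}{y-r},
\]
where, by induction on $r$,
\[
\Gamma(\xi):=G_{(1,1,2,\dots,r-1)}(\xi)=\frac1{1-\xi}\Bigl(r-\xi+\prod_{j=1}^{r-1}\frac j{j-\xi}\Bigr).
\]
Thus $\Gamma(r)=(-1)^r/(r-1)$, and for odd $r$ we have $\Gamma'(r)=\frac r{(r-1)^2}+\frac1{r-1}\sum_{j=1}^{r-1}\frac1j$. Substitution gives the stated values.

The first row vanishes only if $1-y$ is a root of unity, and hence exactly when $y=2$ and $n$ is even. In the third row, the only possible rational root $z>1$ is $2$, and it is a root only for $n=2$. The fourth row vanishes exactly for odd $r$, and the fifth exactly for $y=r+1$. The other rows never vanish. So \eqref{eq:I} forces $w$ to be a tuple of Theorem \ref{thm:main}, which proves Theorem \ref{thm:converse} for monotone weights.

\subsection{Two weights whose ratio is not $2$}

Let $A=\{a,c\}$ with $a<c$ coprime and $(a,c)\ne(1,2)$. Let $\mathcal N_j$ be the space of $\Q$-linear combinations $v$ of words of length $j$ such that $g(v)$ lies in the $\Q$-span of the $g(u)$ with $|u|<j$. Put $\mathcal N=\bigoplus_j\mathcal N_j$. By \eqref{eq:J} with $j=|w|$, every good word $w$ of length at least $2$ lies in $\mathcal N$. We show that $\mathcal N$ contains no nonconstant word.

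Let $\mathcal G$ be the group of operators whose coefficients all preserve $\mathcal N$. We claim that $R_{\theta_i}\in\mathcal G$ for all $i$. Let $v\in\mathcal N_j$, and choose a combination $v'$ of shorter words with $g(v+v')=0$. Apply Lemma \ref{lem:wall} to $v+v'$ and decompose the argument of $g$ into partial fractions in $x$. By Lemma \ref{lem:indep}, $g$ annihilates the coefficient of each $\eta_i^k$. This coefficient is $(R_{\theta_i})_kv$ plus words of length less than $j-k$, which proves the claim.

Let $\lambda_b$ (resp.\ $\rho_b$) delete the first (resp.\ last) letter of a word if that letter is $b$, and send all other words to $0$. Every $\lambda_b$ commutes with every $\rho_{b'}$. Put $\Lambda_b=1+\eta\lambda_b/b$, $P_b=1+\eta\rho_b/b$ and $Q_b=\Lambda_b^{-1}P_b$.

\begin{lem}\label{lem:strip}
For each $b\in\{a,c\}$, the space $\mathcal N$ is stable under $(\rho_b-\lambda_b)\Q[\lambda_b,\rho_b]$.
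\end{lem}

\begin{proof}
The coefficient of $\eta^k$ in $Q_b$ is $b^{-k}(\rho_b-\lambda_b)(-\lambda_b)^{k-1}$ for $k\ge1$. Products of these span the ideal in question, so it suffices to show that $Q_b\in\mathcal G$. If $b>1$, then $\{0,b\}$ is the only pair in $\{0,a,c\}$ whose difference is divisible by $b$, and so $Q_b=R_{1/b}\in\mathcal G$.

It remains to treat $b=a=1$, in which case $c\ge3$. Let $\theta=1/(c-1)$. At $\theta$, the only blocks of length greater than one consist of $1$ and $c$. Separating off the first and last blocks at the wall $0$ gives
\[
B_0^-=B_\theta^-\Lambda_c\Lambda_1,\qquad B_0^+=B_\theta^+P_cP_1.
\]
Put $P=1+\eta\rho_1+\eta\rho_c/c$. A block consisting of $1$ and $c$ is replaced by $\frac\eta{c-1}((1)-(c))$, and $P-1$ deletes this with the factor $\eta^2/c$. Considering the block that contains the last letter, we get
\[
PB^+_\theta=B_\theta^+P_cP_1,\qquad PB_\theta^-=B_\theta^-P_1P_c.
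\]
Hence $R_0=\Lambda_1^{-1}\Lambda_c^{-1}P_1P_cR_\theta=Q_1Q_cR_\theta$, and $Q_1\in\mathcal G$.
\end{proof}

Suppose that $u$ is a shortest nonconstant word in $\mathcal N$. Let $b$ be its last letter and $b'$ the other letter. Write $u=(\{b\}^m,u',\{b\}^n)$ with $m\ge0$ and $n\ge1$, where $u'$ begins and ends with $b'$. By Lemma \ref{lem:strip}, $u'=(\rho_b-\lambda_b)\lambda_b^m\rho_b^{n-1}u$ lies in $\mathcal N$. So $u'=(\{b'\}^s)$ for some $s\ge1$. But then
\[
(\rho_{b'}^s-\lambda_{b'}^s)(\rho_b-\lambda_b)^{m+n-1}u=(-1)^{m+1}\binom{m+n}m(b)
\]
lies in $\mathcal N$. This is impossible, since $g(b)=1/(b\wp)\notin\Q$.

\subsection{The weights $1$ and $2$}

Finally, let $A=\{1,2\}$ and let $w$ be a good nonconstant word. Write $w=(w',\{1\}^n)$, where $w'$ ends with $2$. Put $E=Z_1Z_2$. By \eqref{eq:factor},
\[
Z_1=Y_1+E,\qquad Z_2=Y_2-E,\qquad E=(Y_1+E)(Y_2-E).
\]
Hence every monomial of $E$ begins with $Y_1$ and ends with $Y_2$. The only monomial of $Z_1$ or $Z_2$ ending with $Y_1$ is therefore $Y_1$ itself, and \eqref{eq:J} gives
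\begin{equation}\label{eq:two}
\sum_{|u|=j}\langle w',Z_u\rangle\,g(u,\{1\}^n)=0\qquad(j\ge1,\ j+n\ge2).
\end{equation}
By \eqref{eq:decr} and the result of Section \ref{sub:mono}, $g$ vanishes on constant words of length at least $2$, while $g(2,\{1\}^l)\ne0$ for odd $l$.

\begin{lem}\label{lem:kappa}
The number $\kappa:=\langle w',E\rangle$ is $2$ if $n$ is odd and $0$ if $n$ is even.
\end{lem}

\begin{proof}
For odd $n$, equation \eqref{eq:two} with $j=1$ gives $0=\langle w',Z_2\rangle=2-\kappa$. For even $n$, take $j=2$, and read the identity in $\F_p(x)$ for large primes $p$ at which it holds. Only the term $u=(1,2)$ can have a double pole at $x=1$. The coefficient of $(1-x)^{-2}$ in $g(1,2,\{1\}^n)$ is half the coefficient of $t^n$ in
\[
\prod_{l=2}^{p-2}\Bigl(1+\frac tl\Bigr)=\frac{1-t^{p-1}}{1-t^2},
\]
so it equals $1/2$. Thus $\kappa=0$.
\end{proof}

Put $N(Y_1,Y_2)=-E(-Y_1,Y_2)$, so that $N=(Y_1+N)(Y_2+N)$. Let $u$ begin with $1$ and end with $2$. Call a splitting $u=(u',u'')$ \emph{admissible} if $u'$ is $(1)$ or of the form $(1,\dots,2)$, and $u''$ is $(2)$ or of the form $(1,\dots,2)$. Such a splitting always exists, and $[u]N$ is the sum of $[u'](Y_1+N)\cdot[u''](Y_2+N)$ over them. By induction, $[u]N$ is a positive integer.

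Let $s$ be the number of $1$'s in $w'$, and let $u_j$ be the suffix of $w'$ beginning at the $j$-th $1$ from the right. With $\tau_j=\Pi(u_j)\,[u_j]N$, we have
\[
\kappa=\tau_1-\tau_2+\cdots+(-1)^{s-1}\tau_s.
\]
Put $\tau_0=2$. We claim that $\tau_j\ge\tau_{j-1}$, with strict inequality if $u_j$ contains at least two $2$'s. This is clear for $j=1$. For $j>1$, write $u_j=(1,\{2\}^l,u_{j-1})$. The splitting before $u_{j-1}$ gives $\tau_j\ge2^l\tau_{j-1}$. If $l=0$ and $u_j$ contains two $2$'s, there is a second admissible splitting, either between adjacent letters $2,1$ or before the last letter. This proves the claim.

Suppose that two $2$'s follow the first $1$ of $w$. Then $\tau_s>\tau_{s-1}$, so $\kappa<0$ for even $s$ and $\kappa>2$ for odd $s$. Both contradict Lemma \ref{lem:kappa}. Applying the same argument to the reverse of $w$, we find that
\[
w=(\{1\}^m,2,\{1\}^n)\qquad\text{or}\qquad w=(2,\{1\}^m,2).
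\]
In the first case every $\tau_j$ equals $2$, so Lemma \ref{lem:kappa} says that $m+n$ is even. In the second case $n=0$ and $\kappa=0$, so \eqref{eq:two} with $j=2$ gives $\langle w,Z_2Z_1\rangle=0$. On the other hand, each monomial of $Z_2$ ends with $Y_2$ and each monomial of $Z_1$ begins with $Y_1$, so
\[
\langle w,Z_2Z_1\rangle=4\,[(\{1\}^m,2)]E=4(-1)^{m-1}.
\]
The second case is therefore impossible. This completes the proof of Theorem \ref{thm:converse}.

\section{A further conjecture}\label{sec:conj}

We have not proved the converse for tuples that are not monotone and have three or more distinct entries. Lemma \ref{lem:expand} remains valid for them, so \eqref{eq:I} is a necessary condition that can be tested by a finite computation over $\Q$. Theorem \ref{thm:converse} suggests that no new tuples occur.

\begin{conjecture}
Theorem \ref{thm:converse} holds for every nonempty tuple of positive integers.
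\end{conjecture}

\end{document}
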